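\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Pay}{\mathrm{Pay}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Online $k$-Median and $k$-Means with Consistent Clusters:\\ Tight Logarithmic Bounds in Random Order and with a Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online clustering in which each point must receive one of $k$ labels on arrival, and no label is ever changed. Moseley, Newman and Pruhs showed that, given a budget $B$ bounding the optimal $k$-median cost, one can achieve cost $O(k^53^k)B$, and that adversarial order forces cost $\Omega(k)B$. We show that in random order, with known stream length and any fixed success probability, the optimal ratio is $\Theta(\log k)$. The same holds in adversarial order if a constant fraction of the points is sampled in advance. With $s$ spare labels the ratio is $\Theta(1+\log\frac{k}{s+1})$. These bounds hold for $k$-means as well, in every metric space, and the algorithm stores only $O(k)$ points. Finally, for i.i.d.\ streams one earlier stream can replace the budget. This gives ratio $O(\log k)$ against the true optimum with $k+O(\sqrt k)$ labels, whereas $k+o(\sqrt k)$ labels admit no bounded ratio.
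\end{abstract}

\section{Introduction}

In $k$-median clustering we split a collection $X$ of $n$ points in a metric space into $k$ clusters, so as to minimize the total distance from the points to the centers of their clusters. Squaring the distances gives $k$-means. When the points arrive online, there are two things one may wish to keep stable. A \textbf{center-based} algorithm maintains centers and lets points drift between them. A \textbf{cluster-based} algorithm gives each point a permanent label. A news site that files each article under a story at publication time faces the second problem, and this is the problem we study.

Two objectives are in tension. The \textbf{quality} of the clustering should be close to optimal, and \textbf{consistency} forbids correcting a mistake. With no advance information the two are incompatible, already for $k=2$~\cite{LSS}. We ask how much quality must be lost under the standard assumptions of beyond worst-case analysis, when the algorithm has exactly $k$ labels or only slightly more.

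\subsection{Prior Work on Consistent Clustering}

The closest work is by Moseley, Newman and Pruhs~\cite{MNP}. They give the algorithm a budget $B$ that bounds the optimal cost, and call it $c$-competitive with respect to the budget if its cost is at most $cB$. For $k$-median in adversarial order they obtain ratio $O(k^53^k)$ with exactly $k$ labels, and a deterministic lower bound of $\Omega(k)$. We know of no better published guarantee with exactly $k$ labels, even in random order.

Other work relaxes one of the requirements. Liberty, Sriharsha and Sviridenko~\cite{LSS} use more than $k$ clusters, by a factor that grows with $n$. Lattanzi and Vassilvitskii~\cite{LV} and Fichtenberger et al.~\cite{FLNS} allow centers to change. In random order, Meyerson's facility location algorithm~\cite{Mey} with opening cost $B/k$ has expected cost $O(B)$, but opens $O(k)$ centers. Hess, Moshkovitz and Sabato~\cite{HMS} obtain a constant ratio in random order with $O(k\log^2k)$ irrevocable centers. They need no budget, but assign points only at the end. Online algorithms that first see a random sample of the input are studied in~\cite{KNR,AFGS,HKLNP}.

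We borrow several ideas. Huang and Jiang~\cite{HJ} use the arrival time of a point as evidence about local density in facility location. Our nested nets are cover trees~\cite{BKL} whose radii grow with time. Their separation property parallels the well-separated pivots of~\cite{MNP}. Our lower bound makes a lone point look like the first point of a larger cluster, as do~\cite{MNP} and the $\Omega(\log k)$ bound of Derakhshan et al.~\cite{DGRWW} for random-order correlation $k$-clustering.

\subsection{Our Contribution}

We consider two input models. In the \textbf{random-order model}, $n$ is known and the points arrive in uniformly random order. In the \textbf{sample model}, each point is placed in a sample independently with a fixed probability $p$. The sample is shown first, and the other points follow in adversarial order. For any fixed success probability we prove the following, for both $k$-median and $k$-means.
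\begin{itemize}
\item \textbf{The optimal ratio with exactly $k$ labels is $\Theta(\log k)$} in both models (Theorems~\ref{thm:lower} and~\ref{thm:main}). This is exponentially smaller than what any algorithm can achieve in adversarial order without a sample. It is also the order of the guarantee of the offline $k$-means++ algorithm~\cite{AV}.
\item \textbf{With $k+s$ labels, $0\le s<k$, the optimal ratio is $\Theta(1+\log\frac k{s+1})$.} Thus $(1+\varepsilon)k$ labels give ratio $O(\log\frac1\varepsilon)$.
\item \textbf{The budget can be learned, at a price of $\Theta(\sqrt k)$ labels} (Theorem~\ref{thm:learn}). Given one earlier stream from the same unknown source, the algorithm needs no budget and competes with the true optimum.
\end{itemize}
A failure probability $\delta$ is unavoidable. Our ratio grows as $\delta^{-3}$, and we show that with $k$ labels in random order it must be $\Omega(\min\{k,1/\delta\})$. We leave open the exact dependence on $\delta$, and random order with unknown $n$.

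\section{Technical Overview}

Suppose a point arrives at some distance from all earlier points. If it is an outlier, a new label is wasted on it, and that label may be needed later for a very distant point. If it is the first point of a large cluster, withholding a label is costly. Adversarial order gives no way to tell these cases apart.

Random order gives a clue. Scale time to $[0,1]$. A cluster of $w$ points first appears at time about $1/w$, so a point that is new at time $t$ represents about $1/t$ points. For $k$-median, this suggests fixing a price $f$ and keeping a \emph{net}, which a point joins if it is farther than $ft$ from the current net. The net has at most one point per optimal cluster, apart from $O(B/f)$ \emph{strays}. At price $f\approx B$ there are no strays, but the cost can be $kB$. At price $f\approx B/k$ the cost is small, but the net is too large.

We therefore keep nested nets at $O(\log k)$ prices, called \emph{levels}. At each level we deny labels to $q\approx B/f$ of the net points. These \emph{reserves} make up for the strays, although we never learn which points are strays. Call the finest level that needs at most $k$ labels \emph{critical}. Since the next level needs too many, the critical level misses only $O(q)$ optimal clusters. Each of these costs $O(f\log k)$, for a total of $O(B\log k)$.

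The algorithm does not know the critical level. It starts at the coarsest level and moves on when it has paid more than the critical level could cost. Allowing $B\log k$ per level would give ratio $\log^2k$. To save a logarithm, we divide time into geometrically growing batches and prove a dichotomy. Either the critical level costs only $O(B)$ in a batch, or many optimal clusters had already appeared close together before that batch. In the second case some nearby level has filled its reserve, which the algorithm can see. So only five levels per batch need the large allowance.

\section{Preliminaries}\label{sec:prelim}

We begin with the lower bounds. Their proofs are in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
There are constants $c,C>0$ such that the following hold for every randomized algorithm that uses at most $k+s$ labels, even on the line.
\begin{enumerate}[label=(\alph*)]
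\item If $k\ge C(s+1)$, then on some instance the cost is at least $c\log(\frac{k}{s+1})B$ with probability at least $0.9$. This holds even if a sample of rate $1/2$ is shown first and the rest arrives in random order.
\item If $s=0$, $k\ge C$ and $\delta\le c$, then on some random-order instance the cost is at least $c\min\{k,1/\delta\}B$ with probability greater than $\delta$.
\end{enumerate}
\end{theorem}

\textbf{Assumptions.} Fix constants $z\ge1$ and $p\in(0,1/2]$. Constants in $O(\cdot)$ depend only on $z$ and $p$. The input $X$ is a multiset in a metric space $(\mathcal M,d)$. A cluster $C$ costs $\min_{c\in\mathcal M}\sum_{x\in C}d(x,c)^z$, so $z=1$ is $k$-median and $z=2$ is $k$-means. Requiring $c\in C$ changes costs by a factor of at most $2^z$. Let $\OPT_k(X)$ be the least total cost with at most $k$ clusters. The algorithm is given $B\ge\OPT_k(X)$. We assume $B>0$, since otherwise each location can get its own label.

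\textbf{Terminology.} One model covers both of our settings. In \textbf{batched order}, each point $x$ independently receives a \textbf{time} $t(x)\in\{1,p,p^2,\dots\}$ with $\Pr[t(x)\le\tau]=\tau$ for each $\tau$ in this set. The letters $\tau,\sigma$ range over this set through Section~\ref{sec:cost}. \textbf{Batch $\tau$} consists of the points of time $\tau$. Batches arrive in increasing order of time, and $t(x)$ is revealed with $x$. An adversary who knows all the times orders each batch.

In random order, the algorithm draws $n$ independent times and gives the $i$th smallest to the $i$th arrival. In the sample model, it draws times for the sample conditioned on being at most $p$, and processes the sample in order of time. All other points get time $1$. In both cases the result is batched order.

\section{Algorithm Description}\label{sec:alg}

The inputs are $k$, $B$, an integer $0\le s<k$, and $\delta\in(0,1)$. For a large enough constant $K$, set
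\[
\Lambda=\lceil\max\{8^z,1/p\}\rceil,\qquad L=1+\ln\frac k{s+1},\qquad \Gamma=\frac{8^{z+1}B}{\delta},\qquad \alpha=\frac{KB}{\delta^3}.
\]
For each integer $j$ define a quota, a price and a radius:
\[
q_j=(s+1)\Lambda^j,\qquad f_j=\Gamma/q_j,\qquad r_j(\tau)=(f_j\tau)^{1/z}.
\]
Note that $r_{j+1}(\tau)\le r_j(\tau)/8$ and $r_{j-1}(p\tau)\ge r_j(\tau)$. The \textbf{levels} are $0,\dots,J$, where $J\ge0$ is least with $q_J\ge k$. Thus $J=O(L)$.

For each level $j$ the algorithm maintains a net $N_j$, a reserve $R_j$, and a set of \textbf{pivots} $P_j=N_j\setminus R_j$. It also maintains a current level $\ell$, initially $0$, a base level $b$, and a meter. A point $x$ of time $\tau$ is handled as follows.
\begin{enumerate}[label=(\arabic*)]
\item \textbf{If} $x$ is the first point of its batch, \textbf{then} raise $\ell$ to the highest full level (Section~\ref{sec:reserve}) if that is higher, set $b=\ell$, and reset the meter to $0$.
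\item Run the Net and Reserve subroutines on $x$.
\item Let $y$ be the point of $P_\ell$ nearest to $x$. Give $x$ the label named $y$, and add the \textbf{payment} $d(x,y)^z$ to the meter.
\item The \textbf{allowance} is $\alpha L\sqrt\tau$ if $\ell\le b+4$, and $\alpha\sqrt\tau$ otherwise. \textbf{If} the meter exceeds the allowance and $\ell<J$, \textbf{then} increase $\ell$ by one and reset the meter.
\end{enumerate}
When an old point becomes a pivot, it names a label for future points and keeps the label it was given. The cost of the clustering is at most the sum of the payments.

\subsection{The Net Subroutine}

The point $x$ \emph{passes the test at level $g$} if $d(x,N_g)>r_g(t(x))$ before $x$ is inserted anywhere, where $d(x,\emptyset)=\infty$. Insert $x$ into $N_j$ if it passes the tests at all levels $j,\dots,J$. Thus $N_0\subseteq\dots\subseteq N_J$.

\subsection{The Reserve Subroutine}\label{sec:reserve}

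Let $R_0=\emptyset$. For $j\ge1$, the reserve $R_j$ consists of the first $q_j$ points to enter $N_j\setminus N_{j-1}$, or all of them if there are fewer. Level $j\ge1$ is \textbf{full} once $|R_j|=q_j$. For $j\ge 1$ we have $N_{j-1}\subseteq P_j\subseteq N_j$, with $P_j=N_{j-1}$ as long as level $j$ is not full.

Membership in all these sets is decided on arrival and does not depend on $\ell$.

\section{Algorithm Guarantees and Invariants}

\begin{theorem}\label{thm:main}
In batched order, and hence in the random-order and sample models, the following holds with probability at least $1-3\delta$. The algorithm uses at most $k+s$ labels, and its cost is
\[
O\Big(\delta^{-3}\Big(1+\log\frac{k}{s+1}\Big)\Big)\cdot B.
\]
It stores $O(k)$ points and computes $O(k)$ distances per arrival.
\end{theorem}

To respect the label limit on every run, one can assign existing labels arbitrarily once the limit would be exceeded.

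\subsection{Notation and Definitions}

Fix a clustering of $X$ with at most $k$ clusters and cost at most $B$. Through Section~\ref{sec:cost}, ``cluster'' refers to this clustering. The sets $N_j,R_j,P_j$ have their final values unless a moment is specified.
\begin{itemize}
\item $c_C$ is the center of cluster $C$, and $o(x)=d(x,c_C)$ for $x\in C$.
\item The \textbf{leader} $x_C$ is the first point of $C$ to arrive, and $t_C$ is its time.
\item A point $x$ is a \textbf{$j$-stray} if $o(x)>r_j(t(x))/8$. The number of $j$-strays is $W_j$.
\item Level $j$ is \textbf{feasible} if $|P_j|\le k+s$. The \textbf{critical level} $j^*$ is the highest feasible level.
\item $\Pay_j(\tau)$ is the total that batch $\tau$ would pay if the current level were always $j$. It is nonincreasing in $j$, because the sets $P_j$ are nested.
\end{itemize}
The critical level depends on the order within batches. Every random event that we use will depend only on the times, so our conclusions hold for all such orders at once.

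\subsection{Invariants}

\begin{lemma}\label{lem:net}
For every level $j$:
\begin{enumerate}[label=(\alph*)]
\item distinct $x,y\in N_j$ satisfy $d(x,y)>r_j(\max\{t(x),t(y)\})$;
\item if $x\notin N_j$, then some earlier point is within $r_j(t(x))$ of $x$;
\item just after $x$ is processed, $d(x,N_j)\le2r_j(t(x))$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:stray}
We have $\E W_j\le\delta q_j/8$. The event $\mathcal E_1$ that $W_j<q_j$ for all $j\ge0$ has probability at least $1-\delta$. On $\mathcal E_1$, level $0$ is feasible, and so is every level that ever becomes full.
\end{lemma}

The next lemma says that the critical level misses few clusters.

\begin{lemma}\label{lem:critical}
On $\mathcal E_1$, at most $2q_{j^*+1}$ leaders lie outside $N_{j^*}$, and at most $3q_{j^*+1}$ lie outside $P_{j^*}$.
\end{lemma}

\subsection{Proofs of the Invariants}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
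Parts (a) and (b) follow from the tests. For (c), suppose $x\notin N_j$, and let $g\ge j$ be the highest level with $x\notin N_g$. Then $x$ failed the test at level $g$, so an earlier point $y\in N_g$ is within $r_g(t(x))$ of it. If $y\notin N_j$, repeat with $y$. The level strictly decreases and the time does not increase. So we reach $N_j$ within distance $\sum_{g\ge j}r_g(t(x))\le2r_j(t(x))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stray}]
A point $x$ is a $j$-stray when $t(x)<(8o(x))^z/f_j$, which has probability at most $(8o(x))^z/f_j$. Hence $\E W_j\le8^zB/f_j=\delta q_j/8$. As $W_j$ is a sum of independent indicators, its variance is at most its mean. Chebyshev's inequality gives $\Pr[W_j\ge q_j]\le\delta/(6q_j)$, and these bounds sum to less than $\delta$.

By Lemma~\ref{lem:net}(a), each cluster has at most one point in $N_j$ that is not a $j$-stray. Therefore
\begin{equation}\label{eq:size}
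|N_j|\le k+W_j.
\end{equation}
On $\mathcal E_1$ this gives $|P_0|\le k+s$, and $|P_j|=|N_j|-q_j<k$ for every full level $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
Write $j=j^*$. Since $|R_j|\le q_j$, it suffices to prove the first claim. If $j=J$, it follows from $k\le q_J$. Otherwise level $j+1$ is infeasible, so it never becomes full. Hence $|N_{j+1}\setminus N_j|<q_{j+1}$ and $|N_j|=|P_{j+1}|>k$.

In this proof, stray means $j$-stray. The non-stray points of $N_j$ lie in distinct clusters, and there are more than $k-W_j$ of them. So at most $W_j$ clusters have no such point. At most $W_j$ clusters have a stray leader.

Consider any other cluster $C$ with $x_C\notin N_j$. It has a non-stray point $y_C\in N_j$, which arrives after $x_C$. By Lemma~\ref{lem:net}(c), some $w_C\in N_{j+1}$ arrives no later than $x_C$ and is within $2r_{j+1}(t_C)$ of it. Then
\[
d(y_C,w_C)\le o(y_C)+o(x_C)+2r_{j+1}(t_C)\le r_j(t(y_C))/2.
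\]
Since $w_C$ arrives before $y_C$, Lemma~\ref{lem:net}(a) shows that $w_C\notin N_j$. It also shows that the points $w_C$ are distinct, for $w_C=w_{C'}$ would put $y_C$ and $y_{C'}$ too close together. So there are fewer than $q_{j+1}$ such clusters. The total is at most $2W_j+q_{j+1}\le2q_{j+1}$.
\end{proof}

\section{Bounding the Algorithm's Cost}\label{sec:cost}

The main step is to show that the critical level never exceeds its allowance.

\begin{lemma}\label{lem:allow}
With probability at least $1-3\delta$, the event $\mathcal E_1$ holds and, for every $\tau$:
\begin{enumerate}[label=(\alph*)]
\item $\Pay_{j^*}(\tau)\le\alpha L\sqrt\tau$;
\item if $j^*\ge5$ and none of the levels $j^*-4,\dots,j^*$ is full before batch $\tau$, then $\Pay_{j^*}(\tau)\le\alpha\sqrt\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume the conclusion of Lemma~\ref{lem:allow}. We claim that $\ell\le j^*$ throughout. Level $0$ and all full levels are feasible, so step (1) preserves this. Suppose $\ell=j^*$ during batch $\tau$. The meter is at most $\Pay_{j^*}(\tau)$. If $j^*\le b+4$, part (a) bounds it by the allowance. If $j^*\ge b+5$, part (b) does, because no level above $b$ was full before the batch. So step (4) also preserves the claim. All labels are thus named by points of $P_{j^*}$, and there are at most $k+s$ of them.

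By Lemma~\ref{lem:net}(c), a single payment in batch $\tau$ is at most $(2r_{\ell-1}(\tau))^z=O(\Gamma\tau)$. At each level, the payments in a batch exceed the allowance by at most one payment. This includes level $J$, which is reached only if $j^*=J$. So batch $\tau$ pays at most
\[
5\alpha L\sqrt\tau+(J+1)\big(\alpha\sqrt\tau+O(\Gamma\tau)\big)=O(\alpha L\sqrt\tau).
\]
Summing over $\tau$ gives $O(\alpha L)$. Finally, only $N_J$ is stored, and $|N_J|\le k+q_J=O(k)$ by \eqref{eq:size}.
\end{proof}

To prove Lemma~\ref{lem:allow}, we bound payments by quantities that depend only on the times. Let $n_C(\tau)$ be the number of points of $C$ in batch $\tau$, and let $\hat o_C=\max\{o(y):y\in C,\ t(y)=t_C\}$. Call $C$ \textbf{$g$-crowded} if some \emph{witness} $y\notin C$ has $t(y)\le t_C$ and $d(y,c_C)\le r_g(t_C)$. Define
\begin{align*}
D(\tau)&=\sum_{x:\,t(x)=\tau}o(x)^z+\sum_Cn_C(\tau)\,\hat o_C^{\,z},&
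Z(\tau)&=\sum_C\big(t_Cn_C(\tau)-6L\tau/p\big)_+,\\
Q_g(\tau)&=\sum_{C\ g\text{-crowded}}t_Cn_C(\tau),&
A_g(\tau)&=\big|\{C:\ C\text{ is }g\text{-crowded},\ t_C\le\tau\}\big|.
\end{align*}

\begin{lemma}\label{lem:pay}
For every level $j$,
\[
\Pay_j(\tau)=O\Big(D(\tau)+f_j\sum_{C:\,x_C\notin P_j}t_Cn_C(\tau)\Big).
\]
If $j\ge2$, then also $\Pay_j(\tau)=O(D(\tau)+f_jQ_{j-2}(\tau))$.
\end{lemma}

Part (c) of the next lemma is what saves a logarithm. It bounds the \emph{weight} of crowded clusters in a batch by the \emph{number} of crowded clusters before that batch.

\begin{lemma}\label{lem:exp}
For all $\tau$ and $g$:
\begin{enumerate}[label=(\alph*)]
\item $\E D(\tau)=O(\tau B)$;
\item $\E Z(\tau)=O(\tau q_0)$;
\item $\E Q_g(\tau)=O(\tau\,\E A_{g-1}(p\tau))$.
\end{enumerate}
\end{lemma}

The number of crowded clusters need not be concentrated, since one point can be a witness for many clusters. We replace it by the size of a matching. Let $G_g(\tau)$ be the graph on the clusters with $t_C\le\tau$, in which $C$ and $C'$ are adjacent if $d(c_C,c_{C'})\le r_g(\max\{t_C,t_{C'}\})$. Let $M_g(\tau)$ be the size of a maximum matching in $G_g(\tau)$.

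\begin{lemma}\label{lem:match}
For all $\tau$ and $1\le g\le J$:
\begin{enumerate}[label=(\alph*)]
\item $A_g(\tau)\le4M_{g-1}(\tau)+W_g$;
\item at least $M_g(\tau)-W_{g-1}$ leaders of time at most $\tau$ lie outside $N_{g-1}$;
\item $\operatorname{Var}M_g(\tau)\le2\,\E M_g(\tau)$.
\end{enumerate}
\end{lemma}

\subsection{Proofs for bounding cost}

\begin{proof}[Proof of Lemma~\ref{lem:pay}]
Let $x\in C$. When $x$ is labelled, Lemma~\ref{lem:net}(c) gives
\[
d(x,P_j)\le o(x)+\hat o_C+\one[x_C\notin P_j]\cdot2r_{j-1}(t_C).
\]
Taking $z$th powers and summing gives the first bound.

Now let $j\ge2$ and $x_C\notin P_j$. If $\hat o_C>r_{j-1}(t_C)$, then the last term is at most $2\hat o_C$ and is covered by $D(\tau)$. Suppose instead that $\hat o_C\le r_{j-1}(t_C)$. As $x_C\notin N_{j-1}$, some earlier point $y$ is within $r_{j-1}(t_C)$ of $x_C$, and $y\notin C$ because $x_C$ is the leader. Since $d(y,c_C)\le2r_{j-1}(t_C)\le r_{j-2}(t_C)$, the cluster is $(j-2)$-crowded. This gives the second bound.
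\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
We use $\Pr[t(x)=\sigma]=(1-p)\sigma$ and $\Pr[t(x)\ge\sigma]=1-p\sigma$. Write $m=|C|$.

(a) The first sum in $D(\tau)$ has expectation at most $\tau B$. Among $h$ points, a given one attains the minimum time with probability
\[
\sum_\sigma(1-p)\sigma(1-p\sigma)^{h-1}=\frac1p\sum_\sigma\Pr[t(x)=p\sigma]\Pr[t(x)>p\sigma]^{h-1}\le\frac1{ph},
\]
since the last sum is at most the probability that it is the unique minimizer. Fix $y\in C$. If $t(y)=t_C$, then $y$ attains the minimum in $C\setminus\{x\}$ for each $x\ne y$, an event independent of $t(x)$. Hence
\[
\E\big[n_C(\tau)\one[t(y)=t_C]\big]\le\tau+\tau/p.
\]
Multiply by $o(y)^z$ and sum over $y$ and $C$.

(b) Let $V=t_Cn_C(\tau)/\tau$, and suppose $V\ge v>0$. Then $t_C\le\tau$. So either $t_C\ge v/(6m)$, or $n_C(\tau)\ge\max\{v,6m\tau\}$. For $0<u\le1$ we have $\Pr[t(x)<u]\ge pu$, so the first event has probability at most $\exp(-pv/6)$. The second has probability at most $2^{-v}$ by Fact~\ref{fact:chernoff}. Thus $\Pr[V\ge v]\le2\exp(-pv/6)$, and
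\[
\E(V-6L/p)_+\le(12/p)\exp(-L)=O(q_0/k).
\]
Multiply by $\tau$ and sum over the clusters.

(c) Let $\pi_g(\sigma)$ be the probability that $C$ is $g$-crowded given $t_C=\sigma$. This event involves only the times of points outside $C$. We have $\pi_g(\sigma)=1-(1-\sigma)^h$, where $h$ counts the points outside $C$ within $r_g(\sigma)$ of $c_C$. Since $r_{g-1}(p\sigma)\ge r_g(\sigma)$, concavity gives
\begin{equation}\label{eq:outside}
\pi_{g-1}(p\sigma)\ge1-(1-p\sigma)^h\ge p\,\pi_g(\sigma).
\end{equation}
Now fix $\sigma\le\tau$ and $x\in C$. The probability that $t(x)=\tau$ and $t_C=\sigma$ is at most $\tau(1-p\sigma)^{m-1}$ if $\sigma=\tau$. It is at most $\tau m\sigma(1-p\sigma)^{m-2}$ if $\sigma<\tau$. Therefore
\[
\E\big[t_Cn_C(\tau)\one[t_C=\sigma]\big]\le4\tau\cdot m\sigma(1+m\sigma)(1-p\sigma)^m.
\]
Put $w=pm\sigma/2$. From $1-p\sigma\le(1-p^2\sigma)(1-p\sigma/2)$ we get
\[
\Pr[t_C=p\sigma]=(1-p^2\sigma)^m-(1-p\sigma)^m\ge(\exp(w)-1)(1-p\sigma)^m.
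\]
As $m\sigma(1+m\sigma)=O(w+w^2/2)=O(\exp(w)-1)$, it follows that
\begin{equation}\label{eq:inside}
\E\big[t_Cn_C(\tau)\one[t_C=\sigma]\big]=O(\tau)\Pr[t_C=p\sigma].
\end{equation}
By \eqref{eq:outside} and \eqref{eq:inside}, the contribution of $C$ to $\E Q_g(\tau)$ is at most
\[
O(\tau)\sum_{\sigma\le\tau}\pi_{g-1}(p\sigma)\Pr[t_C=p\sigma].
\]
The last sum is its contribution to $\E A_{g-1}(p\tau)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
(a) Fix a maximum matching of $G_{g-1}(\tau)$. Unmatched clusters are pairwise nonadjacent. Let $C$ be unmatched and $g$-crowded, with $t_C\le\tau$ and witness $y$. If $y$ is a $g$-stray, charge $C$ to $y$. Otherwise charge $C$ to the center of the cluster $C'$ containing $y$. In this case $t_{C'}\le t_C$ and $d(c_C,c_{C'})\le2r_g(t_C)$, so $C'$ is adjacent to $C$ and must be matched.

If $C_1$ and $C_2$ were charged to the same object, their centers would be within $4r_g(\max\{t_{C_1},t_{C_2}\})$, and they would be adjacent in $G_{g-1}(\tau)$. So at most $2M_{g-1}(\tau)+W_g$ clusters are charged. Another $2M_{g-1}(\tau)$ are matched.

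(b) Let $CC'$ be an edge of $G_g(\tau)$, and let $\sigma=\max\{t_C,t_{C'}\}$. If neither leader is a $(g-1)$-stray, then
\[
d(x_C,x_{C'})\le r_g(\sigma)+r_{g-1}(\sigma)/4\le r_{g-1}(\sigma).
\]
By Lemma~\ref{lem:net}(a), one of the two leaders lies outside $N_{g-1}$. Apply this to each edge of a maximum matching.

(c) The value $M_g(\tau)$ is a function of the independent variables $t_C$. Fix a maximum matching. Resampling $t_C$ lowers the value by at most one, and only if $C$ is one of the $2M_g(\tau)$ matched clusters. Apply Fact~\ref{fact:es}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:allow}]
Let $H=8\Lambda^5/\delta$. For $1\le g\le J$, call the pair $(g,\tau)$ \emph{dense} if $\E M_g(p\tau)\ge Hq_g$, and \emph{sparse} otherwise. This notion is deterministic. We need two more events.

Let $\mathcal E_2$ be the event that $M_g(p\tau)\ge Hq_g/2$ for all dense pairs. Since $M_g(p\tau)$ is nondecreasing in $\tau$, for each $g$ it suffices to check the least dense $\tau$. A least one exists, if any does, because $\E M_g(p\tau)\le np\tau$. By Lemma~\ref{lem:match}(c) and Chebyshev's inequality, $\mathcal E_2$ fails with probability at most $\sum_{g\ge1}8/(Hq_g)\le\delta$.

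For each $\tau$, let $j(\tau)$ be the least level $j\in\{5,\dots,J\}$ such that $(j-4,\tau)$ is sparse. Define
\[
Y(\tau)=D(\tau)+f_0Z(\tau)+f_{j(\tau)}Q_{j(\tau)-2}(\tau),
\]
omitting the last term if there is no such level. For $j=j(\tau)$, Lemmas~\ref{lem:exp}(c), \ref{lem:match}(a) and~\ref{lem:stray} give
\[
f_j\,\E Q_{j-2}(\tau)=O(\tau f_j)\big(\E M_{j-4}(p\tau)+\E W_{j-3}\big)=O(\tau H\Gamma).
\]
With Lemma~\ref{lem:exp}(a,b) this yields $\E Y(\tau)=O(\tau B/\delta^2)$. Apply Markov's inequality to $\sum_\tau Y(\tau)/\sqrt\tau$. With probability at least $1-\delta$ we obtain the event $\mathcal E_3$ that
\[
Y(\tau)=O(\sqrt\tau\,B/\delta^3)\qquad\text{for all }\tau.
\]
The constants here do not depend on $K$. Assume $\mathcal E_1$, $\mathcal E_2$ and $\mathcal E_3$.

(a) By Lemma~\ref{lem:critical} and the definition of $Z$,
\[
\sum_{C:\,x_C\notin P_{j^*}}t_Cn_C(\tau)\le3q_{j^*+1}\cdot6L\tau/p+Z(\tau).
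\]
Since $f_{j^*}q_{j^*+1}=\Lambda\Gamma$, Lemma~\ref{lem:pay} gives $\Pay_{j^*}(\tau)=O(\Gamma L\tau+Y(\tau))$. This is at most $\alpha L\sqrt\tau$ if $K$ is large enough.

(b) Put $g=j^*-4$. A leader that arrives before batch $\tau$ and lies outside $N_{g-1}$ is either outside $N_{j^*}$, or in $N_i\setminus N_{i-1}$ for some $g\le i\le j^*$. None of these levels is full before batch $\tau$. By Lemma~\ref{lem:critical}, the number of such leaders is therefore at most
\[
2q_{j^*+1}+\sum_{i=g}^{j^*}q_i\le3q_{j^*+1}.
\]
Lemma~\ref{lem:match}(b) and $W_{g-1}<q_{g-1}$ now give
\[
M_g(p\tau)<4q_{j^*+1}=4\Lambda^5q_g\le Hq_g/2.
\]
By $\mathcal E_2$ the pair $(g,\tau)$ is sparse. Hence $j(\tau)$ exists and $j(\tau)\le j^*$. By monotonicity and Lemma~\ref{lem:pay},
\[
\Pay_{j^*}(\tau)\le\Pay_{j(\tau)}(\tau)=O(Y(\tau)),
\]
which is at most $\alpha\sqrt\tau$ if $K$ is large enough.
\end{proof}

\section{Learning the Budget}

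The motivation for the budget in~\cite{MNP} is that it can be predicted from past data. This is delicate, because one extra distant point can change $\OPT_k$ by an arbitrary factor. We determine how many spare labels it takes.

Let $z\in\{1,2\}$ and let $\mathcal M$ be finite. Let $X=(x_1,\dots,x_n)$ consist of independent points with unknown, possibly different, distributions. The points arrive in random order, which is automatic if they are identically distributed. In place of a budget, the algorithm is given an independent copy $X'$ of $X$.

\begin{theorem}\label{thm:learn}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There is a constant $C$ such that, if $C\sqrt{k\ln(2/\delta)}\le s<k$, a polynomial-time algorithm uses at most $k+s$ labels and has cost $O(\delta^{-3}(1+\log\frac ks))\cdot\OPT_k(X)$ with probability at least $1-\delta$.
\item If $s=o(\sqrt k)$, then for every $c=c(k)$ there is an i.i.d.\ source on the line on which every algorithm with $k+s$ labels has cost greater than $c\cdot\OPT_k(X)$ with probability $1-o(1)$. This holds even if the distribution is known.
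\end{enumerate}
\end{theorem}

Part (b) is proved in Appendix~\ref{app:lower}. Part (a) rests on the following lemma, where $\gamma$ is the constant of Fact~\ref{fact:lp}.

\begin{lemma}\label{lem:learn}
Let $u=\sqrt{8\ln(1/\delta)}$, and let $\kappa,h$ be positive integers with $h\ge u\sqrt{\kappa+h}+u^2/2$. Then $\OPT_{\kappa+h}(X)\le2\gamma\,\OPT_\kappa(X')$ with probability at least $1-2\delta$.
\end{lemma}

\begin{proof}
Let $\beta$ be least with $\Pr[\OPT_\kappa(X)\le\beta]\ge\delta$. Then $\OPT_\kappa(X')\ge\beta$ with probability at least $1-\delta$. Also with probability at least $1-\delta$, the input $X$ satisfies the conclusion of Fact~\ref{fact:tal} for the set of inputs with $\OPT_\kappa\le\beta$. Assume both.

Take a dual solution $(a,f)$ for $X$ with
\[
v:=\sum_ia_i-(\kappa+h)f\ge\OPT_{\kappa+h}(X)/\gamma.
\]
The constraint at $c=x_i$ gives $a_i\le f$. Thus $\|a\|_2^2\le fv+(\kappa+h)f^2$. So there is an input $Y$ with $\OPT_\kappa(Y)\le\beta$ and
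\[
\sum_{i:\,x_i\ne y_i}a_i\le u\sqrt{fv}+uf\sqrt{\kappa+h}\le v/2+hf.
\]
Setting these $a_i$ to zero gives a dual solution for $Y$. By weak duality,
\[
\beta\ge\sum_ia_i-v/2-hf-\kappa f=v/2.
\]
Hence $\OPT_{\kappa+h}(X)\le\gamma v\le2\gamma\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learn}(a)]
Let $h=\lfloor s/3\rfloor$. Compute a constant-factor approximate $(k+h)$-clustering of $X'$, and let $B$ be $2\gamma$ times its cost. For large $C$, Lemma~\ref{lem:learn} applies with $\kappa=k+h$. It also applies with $\kappa=k$ and the roles of $X$ and $X'$ exchanged. So with probability at least $1-4\delta$,
\[
\OPT_{k+2h}(X)\le B=O(\OPT_{k+h}(X'))=O(\OPT_k(X)).
\]
Run the algorithm of Section~\ref{sec:alg} for $k+2h$ clusters, with $h$ spare labels and budget $B$. Apply Theorem~\ref{thm:main} and rescale $\delta$.
\end{proof}

\appendix

\section{Helper Facts}

\begin{fact}[Chernoff bound~\cite{MU}]\label{fact:chernoff}
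If $S$ is a sum of independent indicators and $R\ge6\E S$, then $\Pr[S\ge R]\le2^{-R}$.
\end{fact}

\begin{fact}[Efron--Stein inequality~\cite{BLM}]\label{fact:es}
Let $F$ be a bounded function of finitely many independent variables, and let $F_i$ be its value after the $i$th is resampled. Then $\operatorname{Var}F\le\E\sum_i(F-F_i)_+^2$.
\end{fact}

\begin{fact}[Convex distance inequality~\cite{Tal}]\label{fact:tal}
Let $X$ have independent coordinates in a finite set, and let $\Pr[X\in\mathcal A]\ge\delta$. With probability at least $1-\exp(-u^2/4)/\delta$, for every nonnegative vector $a$ there is $Y\in\mathcal A$ with $\sum_{i:x_i\ne y_i}a_i\le u\|a\|_2$.
\end{fact}

\begin{fact}[Standard LP relaxation~\cite{JV,ANSW}]\label{fact:lp}
Let $z\in\{1,2\}$. Call $(a,f)\ge0$ a dual solution for $X$ if $\sum_i(a_i-d(x_i,c)^z)_+\le f$ for all $c\in\mathcal M$. Every dual solution satisfies $\sum_ia_i-\kappa f\le\OPT_\kappa(X)$. For an absolute constant $\gamma$, some dual solution satisfies $\sum_ia_i-\kappa f\ge\OPT_\kappa(X)/\gamma$. A constant-factor approximate clustering can be computed in polynomial time.
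\end{fact}

\section{Lower Bounds}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We give a random instance on the integers and fix the algorithm's coins. Averaging then yields a fixed hard instance for any randomized algorithm.

\emph{The instance.} The parameters are $m$ and $w$. Let $h=\lfloor(k-m)/2\rfloor$. There are $h+m$ \emph{groups}, each consisting of a \emph{hub} location and a \emph{satellite} location at distance $1$. If $k-m$ is odd, add one group with only a hub. Each hub holds at least $w$ points. A uniformly random set of $m$ satellites are \emph{light} and hold one point each. The other $h$ are \emph{heavy} and hold $w$ points each. The $k$ hubs and heavy satellites, used as centers, give cost $m$. We set $B=m$. The groups are so far apart that we may assume no label is shared between groups.

Call the first point at a satellite a \emph{merge} if it receives a label already in use. We make three observations.
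\begin{enumerate}[label=(\roman*)]
\item Each merge puts a hub point and a satellite point together, in a different group. So $T$ merges cost at least $T$.
\item Suppose $i$ light satellites receive new labels after their hubs have appeared. At most $h+s$ groups have two or more labels. So at least $i-s$ heavy groups have just one label, and the cost is at least $(i-s)w$.
\item Suppose the next point is uniform among the remaining points and is the first at its satellite. Condition on the history, on the types of all satellites seen earlier, and on the location of this point. If $h'$ heavy and $m'$ light satellites were unseen, then by symmetry the satellite is light with probability $m'/(m'+wh')$.
\end{enumerate}
Given a threshold $h_0$, call the first point at a satellite \emph{ambiguous} if it is not in the sample and at least $h_0$ heavy satellites are unseen just before it arrives. The information in (iii) determines whether the point is an ambiguous merge, and how many ambiguous merges preceded it. Hence
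\begin{equation}\label{eq:merge}
\E[\text{number of light satellites among the first }T\text{ ambiguous merges}]\le\frac{Tm}{wh_0}.
\end{equation}

\emph{Part (a).} Let $m=h_0=10^4(s+1)$ and $w=\lfloor\log_4(h/(2m))\rfloor$. For large $C$ we have $w\ge1$ and $w=\Omega(\log\frac k{s+1})$. Give each hub $k$ points, and let $T=\lceil mw/400\rceil\le mw/200$. Generate the order from independent uniform times in $[0,1]$. The sample consists of the points with time at most $1/2$. Consider four events.
\begin{itemize}
\item Every hub appears in the sample. This fails with probability at most $k2^{-k}$.
\item At least $m$ heavy satellites are unseen at time $3/4$. Their number is binomial with mean $h4^{-w}\ge2m$, so this fails with probability at most $2/m$ by Chebyshev's inequality.
\item At least $m/5$ light satellites arrive during $(1/2,3/4]$. This fails with probability at most $75/m$, again by Chebyshev's inequality.
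\item At most $m/10$ of the first $T$ ambiguous merges are light. This fails with probability at most $1/20$, by \eqref{eq:merge} and Markov's inequality.
\end{itemize}
All four hold with probability at least $0.9$, and then at least $m/5$ light satellites are ambiguous. If there are at least $T$ merges, the cost is at least $wB/400$ by (i). Otherwise at least $m/10$ light satellites receive new labels, and the cost is at least $(m/10-s)w\ge wB/20$ by (ii).

\emph{Part (b).} There is no sample. Let $m=1$ and $h_0=h/2$, and let $T=w$ be any integer with $1\le w\le h/16$. Make the hubs so large that, with probability at least $1-1/(16w)$, they all appear before any satellite does. The light satellite is ambiguous with probability at least
\[
1-\Big(1-\frac1{1+wh}\Big)^{h/2}\ge\frac1{4w}.
\]
By \eqref{eq:merge}, it is among the first $w$ ambiguous merges with probability at most $2/h\le1/(8w)$. So with probability at least $1/(16w)$, either there are $w$ merges, or the light satellite receives a new label after its hub has appeared. In both cases the cost is at least $wB$. Take $w=\lfloor\min\{h/16,1/(32\delta)\}\rfloor$.
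\end{proof}

\paragraph{Remark.} The same instance confirms that random coins alone do not avoid the $\Omega(k)$ bound of~\cite{MNP} for adversarial order. Take $s=0$, $m=1$ and $w=h$. Present the hubs first, then the satellites one at a time, each with all its points. Up to and including the light point, the algorithm behaves as it would if all satellites were heavy. So the light satellite is among the first $\lceil h/10\rceil$ merges with probability at most $\lceil h/10\rceil/(h+1)$. In every other case the cost is at least $h/10$, by (i) or (ii).

\begin{proof}[Proof of Theorem~\ref{thm:learn}(b)]
Let $n=2k$ and $x_i=R^{\lceil k^3u_i\rceil}$, where the $u_i$ are independent and uniform in $[0,1]$. The points are distinct with probability $1-o(1)$. Call the $k-1$ largest points \emph{outer}, and let $y$ be the next largest. Then $\OPT_k\le2ky^z$, while a cluster containing an outer point and any other point costs at least $((R-1)y/2)^z$. For large $R$, the algorithm can therefore achieve ratio $c$ only if every outer point is alone in its cluster.

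Consider the moment after $k$ arrivals. Let $T$ be the number of outer points among them. Let $g$ be the largest number such that the $g$ largest of these arrivals are alone in their clusters. Success requires $T\le g$. It also requires a new label for each of the $k-1-T$ later outer points, so $g+k-1-T\le k+s$. Thus $|T-g|\le s+1$.

Let $U'$ and $U$ count the values $u_i>1/2$ in the first and second half of the stream, and put $\Delta=k-1-U-U'$. The outer points are obtained from those with $u_i>1/2$ by adding or removing the $|\Delta|$ points nearest to $1/2$ on one side. Given $U$ and $U'$, the number of these that come from the first half is hypergeometric. With probability $1-o(1)$, both $U$ and $U'$ are within $k^{0.6}$ of $k/2$. In that case this number has mean $|\Delta|/2+O(k^{0.2})$ and variance $O(k^{0.6})$. So with probability $1-o(1)$,
\[
\big|T-(k-1+U'-U)/2\big|\le k^{1/3}.
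\]
Success then confines $U$ to an interval of length $O(s+k^{1/3})$ that is determined by the first half and the algorithm's coins. But $U$ is independent of these, and takes each value with probability $O(k^{-1/2})$. The success probability is $o(1)$.
\end{proof}

\end{document}
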